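\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem*{Prob}{Problem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\title{Distributions of polynomials and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distribution of a polynomial in independent standard Gaussian variables does not change under an orthogonal substitution. We prove the converse for generic polynomials, in every degree at least three and every number of variables. The genericity condition is explicit, and it is imposed on only one of the two polynomials being compared. We also show that the distribution of the input need not be known. In degree at least four, the moments of one scalar output determine both the polynomial and an arbitrary finite Gaussian mixture at the input, up to an affine change of coordinates. Among generic polynomials, the affine class is determined even when the input is an arbitrary random vector plus Gaussian noise. The proofs use Picard--Lefschetz theory and the Lindemann--Weierstrass theorem.
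\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polynomials in Gaussian variables.}
Let $Z$ be a standard Gaussian vector in $\bR^n$ and let $f\in\bR[x_1,\ldots,x_n]$. For an orthogonal map $A$, the random variables $f(Z)$ and $f(AZ)$ have the same law. The following inverse problem goes back to Gr\"unbaum \cite{G1,G2}.

\begin{Prob}
To what extent does the law of $f(Z)$ determine $f$ up to an orthogonal change of variables?
\end{Prob}

Some polynomials must be excluded, see Example \ref{exaSame}. Let $d=\deg f\ge 3$, and let $f_d$ be the homogeneous part of degree $d$. We call $f$ {\it generic} if
\begin{enumerate}
\item[(i)] $f_d$ is nonsingular, that is, its only critical point in $\bC^n$ is the origin;
\item[(ii)] $f:\bC^n\to\bC$ has $(d-1)^n$ distinct critical values.
\end{enumerate}
Generic polynomials form a non-empty Zariski open subset of the polynomials of degree at most $d$, see Example \ref{exaGen}. We solve the Problem for them.

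\begin{Thm}\label{thmGauss}
Let $f,g\in\bR[x_1,\ldots,x_n]$, with $f$ generic of degree $d\ge3$ and $g$ arbitrary. If $\bE f(Z)^p=\bE g(Z)^p$ for all integers $p\ge1$, then $g=f\circ A$ for an orthogonal map $A$.
\end{Thm}

The hypothesis holds in particular when $f(Z)$ and $g(Z)$ have the same law.

The quadratic case of the Problem can be read off an explicit characteristic function. Cubic forms in two variables were studied in \cite{G1}. Later results use more data than the law of one output. Chen--Li--Li--Zhang \cite{CLLZ} recover quadratic maps, and certain low-rank maps of higher degree, from the joint law of many outputs. Assaad \cite{As} uses correlated Gaussian moments. We know of no published result which recovers a general polynomial of degree at least three, in more than two variables, from its law alone.

\subsection{Unknown inputs.}
Suppose now that we observe $f(X)$ and that the law of $X$ is also unknown. Then the best one can hope for is to recover $(f,X)$ up to an affine automorphism of $\bR^n$. By a {\it Gaussian mixture} we mean a random vector whose law is a finite convex combination of non-degenerate Gaussian laws.

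\begin{Thm}\label{thmMix}
Let $f,g\in\bR[x_1,\ldots,x_n]$, with $f$ generic of degree $d\ge4$ and $g$ arbitrary. Let $X,X'$ be Gaussian mixtures in $\bR^n$, with any numbers of components. If $\bE f(X)^p=\bE g(X')^p$ for all integers $p\ge1$, then there is an affine automorphism $A$ of $\bR^n$ such that
$$
g=f\circ A\quad\text{ and }\quad AX'\text{ has the law of }X.
$$
The same holds for $d=3$ if $X$ and $X'$ are Gaussian.
\end{Thm}

For recovering the polynomial alone, no parametric model is needed. Call $X$ {\it noisy} if it has the law of $Y+\sigma Z$, where $\sigma>0$ and $Y$ is any random vector independent of $Z$.

\begin{Thm}\label{thmNoise}
Let $f,g\in\bR[x_1,\ldots,x_n]$ be generic, of degrees at least three, and let $X,X'$ be noisy random vectors in $\bR^n$. If $f(X)$ and $g(X')$ have the same law, then $g=f\circ A$ for an affine automorphism $A$ of $\bR^n$.
\end{Thm}

Identifiability up to affine maps was proved by Kivva--Rajendran--Ravikumar--Aragam \cite{KRRA} for piecewise affine functions of Gaussian mixtures, and by Ahuja--Mahajan--Wang--Bengio \cite{AMWB} for polynomial maps. Both works make injectivity assumptions, which require at least $n$ outputs. Theorems \ref{thmMix} and \ref{thmNoise} use a single output.

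\subsection{The method.}
The law of $f(X)$ determines the stationary phase series at some complex critical point of $f$. By analytic continuation, this series determines all critical values and, up to rescaling, all Picard--Lefschetz coefficients. These data do not depend on $X$. A comparison of period matrices then locates the critical points up to an affine map, and this determines $f$. To recover a mixture, we prove that the series attached to distinct Gaussians are linearly independent. A linear relation would specialize to one with algebraic data, and the Lindemann--Weierstrass theorem would split it.

Several ingredients are classical. Propagating an identity from one vanishing cycle to all of them is an idea of Ilyashenko \cite{Il}. The determinant of the period matrix was computed by Varchenko \cite{Va}, and division by this matrix is used by Gavrilov \cite{Gav}. The relation between growth of periods and the degree filtration is a case of the results of Douai--Sabbah \cite{DoS}. Recovering a polynomial from periods through its Jacobian algebra is in the spirit of Donagi \cite{Do}. Specializing to algebraic points in order to apply a transcendence theorem is a device used by Simpson \cite{Si}.

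\subsection{Applications.}
The theorems justify the method of moments for these models.

\begin{Cor}\label{corFin}
Given $n,d,r$, there is an integer $N$ with the following property. If $\deg g\le d$ and the mixtures have at most $r$ components, then in Theorems \ref{thmGauss} and \ref{thmMix} it is enough to assume equality of the moments of order $p\le N$.
\end{Cor}

We give no bound on $N$. We also do not classify the non-generic polynomials with a given law, and we do not recover mixtures when $d=3$.

\subsection{Notation.}
Throughout, $n\ge1$, $d\ge3$, and $\mu=(d-1)^n$. We write $\pa_k=\pa/\pa x_k$ and $dx=dx_1\wedge\ldots\wedge dx_n$. A vector $\xi\in\bC^n$ is identified with the derivation $\sum\xi_k\pa_k$. The variables $\tau$ and $\theta$ are related by $\theta=1/\tau$. Conditions (i) and (ii) also define generic complex polynomials.

\section{Periods of vanishing cycles}

In this section we collect the facts we need about a complex polynomial $f$ of degree $d$ with $f_d$ nonsingular.

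\subsection{The Jacobian ideal.}\label{subsJac}
Let $J_f=\langle\pa_1f,\ldots,\pa_nf\rangle$. The forms $\pa_kf_d$ are a regular sequence. Hence $\bC[x]/J_{f_d}$ has Hilbert series $(1+s+\ldots+s^{d-2})^n$. Fix a monomial basis $e_1,\ldots,e_\mu$ of this algebra. It contains $1,x_1,\ldots,x_n$, and
\begin{equation}\label{eqDeg}
\sum_{a=1}^\mu\frac{\deg e_a+n}{d}=\frac{n\mu}{2}.
\end{equation}
The ring $\bC[x]$ is free over $\bC[\pa_1f_d,\ldots,\pa_nf_d]$ with basis $e_a$. By induction on the degree, the products $e_a\prod_k(\pa_kf)^{\gamma_k}$ form a vector space basis of $\bC[x]$, and those of degree at most $m$ span the polynomials of degree at most $m$. The ideal $J_f^l$ is spanned by the products with $\sum\gamma_k\ge l$. This gives:

\begin{lem}\label{lemJac}
The $e_a$ form a basis of $\bC[x]/J_f$. The elements of $J_f$ of degree at most $d-1$ are the $\xi f$ with $\xi\in\bC^n$, and the non-zero ones have degree exactly $d-1$. Non-zero elements of $J_f^2$ have degree at least $2d-2$.
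\end{lem}

For the rest of the section $f$ is generic. Since $J_f$ has colength $\mu$, there are exactly $\mu$ critical points $z_1,\ldots,z_\mu$. They are non-degenerate, and $J_f$ is their ideal. By Lemma \ref{lemJac}, they lie in no affine hyperplane. Put $\lam_i=f(z_i)$.

\subsection{Periods.}\label{subsPer}
For small $\eps\ne0$, the polynomial $\eps^df(x/\eps)$ is a morsification of the isolated singularity $f_d$. Moreover $f$ is a locally trivial fibration over $\bC\smallsetminus\{\lam_1,\ldots,\lam_\mu\}$, whose fiber is the Milnor fiber of $f_d$, see \cite{Br}. Thus the theory in \cite[Chapters 1--3 and 10--12]{AGV} applies.

Choose $\varphi\in(0,\pi)$ such that the rays $L_i=\lam_i+e^{\sqrt{-1}\varphi}\bR_{\ge0}$ are disjoint. Joining their far ends to a base point gives a distinguished system of paths. Let $\delta_i(t)\in\widetilde H_{n-1}(f^{-1}(t))$ be the corresponding vanishing cycles. They form a basis. For an entire function $\rho$ on $\bC^n$, put
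$$
P_i(t;\rho)=\int_{\Delta}\rho\,dx,\quad\text{ where }\pa\Delta=\delta_i(t).
$$
The form $\rho\,dx$ is closed and vanishes on the fibers of $f$. So the integral depends neither on the compact chain $\Delta$ nor on the representative of $\delta_i(t)$. It is a multivalued holomorphic function off the critical values, with the following properties.

\smallskip
(P1) {\it Picard--Lefschetz formula.} Continuation around $\lam_j$ along the $j$-th path takes $P_i$ to $P_i+a_{ij}P_j$. The integers $a_{ij}=\pm a_{ji}$ do not depend on $\rho$, and $1+a_{jj}=(-1)^n$.

(P2) {\it Connectedness.} The graph on $\{1,\ldots,\mu\}$ with an edge whenever $a_{ij}\ne0$ is connected. This is the theorem of Gabrielov and Lazzeri.

(P3) {\it Boundedness.} Each $P_i$ remains bounded as $t$ tends to a critical value within a sector.

(P4) {\it Behavior at infinity.} As $t\to\infty$ within a sector, the classes $t^{-1/d}\delta_i(t)$ have representatives converging smoothly to cycles $\delta_i^\infty$. These form a basis of $\widetilde H_{n-1}(\{f_d=1\})$.

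\smallskip
Property (P4) is Ehresmann's theorem for the hypersurfaces $\eps^df(x/\eps)=1$ with $\eps=t^{-1/d}$. For all small $\eps$, including $\eps=0$, their projective closures are smooth and transversal to the hyperplane at infinity.

\subsection{Laplace series.}
Let $H$ be the Hessian matrix of $f$ at $z_i$, and let $h$ be $f$ minus its Taylor polynomial of order two at $z_i$. The normalized stationary phase series of $\int\rho e^{-f/\theta}dx$ at $z_i$ is
$$
S_i(\rho)=\exp\Big(\frac\theta2\sum_{k,l}(H^{-1})_{kl}\pa_k\pa_l\Big)\big(\rho e^{-h/\theta}\big)\Big|_{x=z_i}=\sum_{m\ge0}s_{i,m}(\rho)\theta^m .
$$
We use the following standard properties.

\smallskip
(S1) $s_{i,0}(\rho)=\rho(z_i)$. Each $s_{i,m}(\rho)$ is a finite linear combination of derivatives of $\rho$ at $z_i$. Its coefficients are universal polynomials over $\bQ$ in $(\det H)^{-1}$ and the Taylor coefficients of $f$ at $z_i$.

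(S2) {\it Integration by parts.} $S_i(\rho\cdot\xi f)=\theta S_i(\xi\rho)$ for $\xi\in\bC^n$.

(S3) $\pa_\tau\big(e^{-\lam_i\tau}\theta^{n/2}S_i(\rho)\big)=-e^{-\lam_i\tau}\theta^{n/2}S_i(f\rho)$.

(S4) Near $\lam_i$ there is a convergent expansion
$$
P_i(t;\rho)=\kappa_i\sum_{m\ge0}\frac{s_{i,m}(\rho)}{\Gamma(m+\frac n2+1)}(t-\lam_i)^{m+n/2},
$$
where $\kappa_i\ne0$ does not depend on $\rho$.

\begin{lem}\label{lemProp}
If $\rho$ is entire and $S_i(\rho)=0$ for one $i$, then $S_j(\rho)=0$ for all $j$.
\end{lem}
\begin{proof}
By (S4), $S_i(\rho)=0$ if and only if $P_i(\,\cdot\,;\rho)=0$. In that case $a_{ij}P_j(\,\cdot\,;\rho)=0$ for all $j$, by (P1). Now use (P2).
\end{proof}

\section{Reconstruction of the polynomial}

In this section we show that one non-zero Laplace series determines a generic polynomial up to an affine map. We then prove Theorem \ref{thmNoise}. Objects attached to a second polynomial $g$ carry a prime.

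\subsection{The period matrix.}
Let $f$ be generic and let $\Pi(t)$ be the matrix with entry $P_i(t;e_a)$ in row $a$ and column $i$. Let $D(t)$ be the diagonal matrix with entries $t^{(\deg e_a+n)/d}$.

\begin{lem}\label{lemMat}
(a) As $t\to\infty$ within a sector, $D(t)^{-1}\Pi(t)$ tends to an invertible matrix.

(b) Near $\lam_j$ we have $\Pi=B_jT_j$, where $B_j$ is holomorphic and invertible at $\lam_j$, and $T_j(t)$ depends only on $n$, $\lam_j$, and the numbers $a_{ij}$.
\end{lem}
\begin{proof}
(a) By (P4), the limit has entries $\int_{\Delta}e_a\,dx$ with $\pa\Delta=\delta_i^\infty$. By Euler's formula and Stokes' theorem, these equal
$$
\frac{d}{\deg e_a+n}\int_{\delta_i^\infty}\frac{e_a\,dx}{df_d}.
$$
The forms $e_a\,dx/df_d$ give a basis of $\widetilde H^{n-1}(\{f_d=1\},\bC)$, see \cite{Bri} and \cite[Chapter 6]{Di}.

(b) Put $\ell(t)=-1/2$ for $n$ odd, and $\ell(t)=\log(t-\lam_j)/(2\pi\sqrt{-1})$ for $n$ even. For $i\ne j$, the function $P_i-a_{ij}\ell P_j$ is single-valued near $\lam_j$ by (P1). It is bounded by (P3) and (S4), hence holomorphic. So is $(t-\lam_j)^{-n/2}P_j$. Taking these functions as the columns of $B_j$ gives $\Pi=B_jT_j$, with $T_j$ as claimed and $\det T_j=(t-\lam_j)^{n/2}$.

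It follows that $\det\Pi\cdot\prod_j(t-\lam_j)^{-n/2}$ is entire. By (a) and (\ref{eqDeg}), it is bounded and does not tend to zero at infinity. So it is a non-zero constant, and $\det B_j(\lam_j)\ne0$.
\end{proof}

\begin{prop}\label{propRec}
Let $f,g$ be generic polynomials on $\bC^n$ of degrees at least three. Suppose that there are entire functions $\rho,\rho'$ and indices $i_0,j_0$ with
$$
\lam_{i_0}=\lam'_{j_0}\quad\text{ and }\quad S_{i_0}(\rho)=S'_{j_0}(\rho')\ne0 .
$$
Then $g=f\circ A$ for an affine automorphism $A$. If $f$ and $g$ are real, so is $A$.
\end{prop}
\begin{proof}
Use one system of paths for the union of the two sets of critical values. Write $p_i=P_i(\,\cdot\,;\rho)$ and $p'_j=P'_j(\,\cdot\,;\rho')$. By Lemma \ref{lemProp}, none of these functions is zero.

Call $i$ {\it matched} if $\lam_i=\lam'_j$ and $p_i$ is a constant multiple of $p'_j$ for some $j$. The index $i_0$ is matched, by (S4). Suppose that $i$ is matched with $j$ and that $a_{ik}\ne0$. The variation of $p_i$ around $\lam_k$ is $a_{ik}p_k\ne0$. Hence $p'_j$ also has non-zero variation there, so $\lam_k$ is a critical value of $g$. Comparing the two variations shows that $k$ is matched. By (P2), all indices are matched. By symmetry, $f$ and $g$ have the same critical values, and therefore the same degree $d$.

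Renumber so that $\lam_i=\lam'_i$ and $p_i=c_ip'_i$ with $c_i\ne0$. Comparing variations once more gives
$$
a_{ij}c_j=c_ia'_{ij}\quad\text{ for all }i,j.
$$
We now forget $\rho$ and $\rho'$. Let $\Pi''$ be the period matrix of $g$ with its $i$-th column multiplied by $c_i$. It has the same monodromy as $\Pi$, and it satisfies Lemma \ref{lemMat} (b) with the same matrices $T_j$. Hence $R=\Pi(\Pi'')^{-1}$ is entire. By Lemma \ref{lemMat} (a),
$$
R_{ab}(t)=O\big(|t|^{(\deg e_a-\deg e'_b)/d}\big)\quad\text{ as }t\to\infty .
$$
If $\deg e_a\le1$, Liouville's theorem shows that $R_{ab}$ is constant, and that it is zero when $\deg e'_b>\deg e_a$. So there are a constant $c$ and polynomials $l_1,\ldots,l_n$ of degree at most one such that, for all $i$,
$$
P_i(t;1)=c_iP'_i(t;c),\qquad P_i(t;x_k)=c_iP'_i(t;l_k).
$$
Compare the leading terms at $\lam_i$ using (S1) and (S4). We obtain $c\ne0$ and $z_i=Az'_i$, where $A=(l_1,\ldots,l_n)/c$. The $z_i$ lie in no hyperplane, so $A$ is invertible.

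The polynomial $f\circ A-g$ vanishes with its differential at every $z'_i$. Thus it lies in $J_g^2$. Its degree is at most $d<2d-2$, so it is zero by Lemma \ref{lemJac}.

If $f$ and $g$ are real, then $\overline AA^{-1}$ preserves $f$. Since the critical values are distinct, it fixes every $z_i$. Hence $\overline A=A$.
\end{proof}

\subsection{Characteristic functions.}
The density $\rho$ of $Y+\sigma Z$ is an average of translates of a Gaussian density. It is therefore bounded on $\bR^n$, and it extends to an entire function with
\begin{equation}\label{eqGrowth}
|\rho(x+\sqrt{-1}y)|\le e^{|y|^2/2\sigma^2}\rho(x)\qquad(x,y\in\bR^n).
\end{equation}
By (P4), $|P_i(t;\rho)|\le C\exp(C|t|^{2/d})$ on $L_i$. Hence the integrals below converge.

\begin{lem}\label{lemChar}
Let $f$ be real and generic, and let $X$ be noisy with density $\rho$. There are integers $n_i$ such that, for all $s>0$,
$$
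\bE\, e^{\sqrt{-1}sf(X)}=-\sqrt{-1}\,s\sum_in_i\int_{L_i}e^{\sqrt{-1}st}P_i(t;\rho)\,dt .
$$
\end{lem}
\begin{proof}
Let $\omega=\rho e^{\sqrt{-1}sf}dx$, a closed form. Take a smooth vector field $v$ on $\bR^n$ with $v=|x|\nabla f_d/|\nabla f_d|$ for $|x|\ge1$. By Taylor's formula there are $c,\eps_0>0$ such that
$$
\Ima f(x+\sqrt{-1}\eps v(x))\ge c\,\eps|x|^d
$$
for $0\le\eps\le\eps_0$ and $|x|$ large, and the same holds for $f_d$.

Let $C_R$ be the image of the ball $|x|\le R$ under $x\mapsto x+\sqrt{-1}\eps_0v(x)$. The integrals of $\omega$ over the ball and over $C_R$ differ by the integral over the chain swept out by the sphere $|x|=R$. By (\ref{eqGrowth}) and $d>2$, this difference is $O(R^{1-d}\int_{|x|=R}\rho)$. Since $\rho$ is integrable, it tends to zero along a sequence $R\to\infty$.

The cycle $\gamma=R^{-1}\pa C_R$ does not depend on $R\ge1$. It lies in the cone $K=\{\Ima f_d>0\}$, which retracts onto $\{f_d=e^{\sqrt{-1}\varphi}\}$. Put $t_{i,R}=\lam_i+R^de^{\sqrt{-1}\varphi}$. By (P4), the cycles $R^{-1}\delta_i(t_{i,R})$ converge to a basis of $\widetilde H_{n-1}(K)$. So there are integers $n_i$ and, for large $R$, chains $b_R$ of bounded volume in a fixed compact subset of $K$, with
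$$
\pa b_R=\gamma-\sum_in_iR^{-1}\delta_i(t_{i,R}).
$$
Let $\Gamma_{i,R}$ be the thimble over the segment $[\lam_i,t_{i,R}]$, with boundary $\delta_i(t_{i,R})$. Let $Rb_R$ be the dilation of $b_R$ by $R$. Then $C_R-\sum n_i\Gamma_{i,R}-Rb_R$ is a cycle in $\bC^n$, so the integral of $\omega$ over it is zero.

The integral over $Rb_R$ is $O(R^n\exp(CR^2-c'sR^d))$ with $c'>0$, and tends to zero. The integral over $\Gamma_{i,R}$ is $\int_{\lam_i}^{t_{i,R}}e^{\sqrt{-1}st}dP_i(t;\rho)$. Let $R\to\infty$ and integrate by parts.
\end{proof}

\subsection{Proof of Theorem \ref{thmNoise}.}
Apply Lemma \ref{lemChar} to $(f,X)$ and $(g,X')$, with a direction $\varphi$ for which the rays $L_\lam$ from all the critical values $\lam$ of $f$ and $g$ are disjoint. For $\lam=\lam_i=\lam'_j$ put
$$
Q_\lam=n_iP_i(\,\cdot\,;\rho)-n'_jP'_j(\,\cdot\,;\rho').
$$
If $\lam$ is a critical value of only one of the polynomials, omit the other term. Then
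$$
\sum_\lam\int_{L_\lam}e^{\sqrt{-1}st}Q_\lam(t)\,dt=0\quad\text{ for all }s>0 .
$$
We claim that every $Q_\lam$ is zero. By Watson's lemma, a non-zero $Q_\lam$ contributes $e^{\sqrt{-1}s\lam}s^{-k_\lam}(q_\lam+o(1))$ as $s\to\infty$, with $q_\lam\ne0$. Keep the terms with $\Ima\lam$ minimal, and among them those with $k_\lam$ minimal. The corresponding sum $\sum q_\lam e^{\sqrt{-1}s\Rea\lam}$ must tend to zero. This is impossible, since its frequencies are distinct.

A characteristic function does not vanish near $s=0$. So $n_iP_i(\,\cdot\,;\rho)\ne0$ for some $i$. Since $Q_{\lam_i}=0$, there is a $j$ with $\lam'_j=\lam_i$ such that $S_i(\rho)$ is a non-zero multiple of $S'_j(\rho')$. Rescale $\rho'$ and apply Proposition \ref{propRec}. $\Box$

\section{Linear independence of Laplace series}

In this section $f$ is a generic complex polynomial. We prove the statements that will be used to recover the input.

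\begin{prop}\label{propInd}
Let $V_1,\ldots,V_r\in\bC[x]$. Assume that for $k\ne l$ the difference $V_k-V_l$ is not constant on $\{z_1,\ldots,z_\mu\}$. Then, for each $i$, the series $S_i(e^{-V_1}),\ldots,S_i(e^{-V_r})$ are linearly independent over $\bC$.
\end{prop}
\begin{proof}
By (S1), we have
$$
s_{i,m}(e^{-V})=e^{-V(z_i)}\,r_m(f,V,z_i),\qquad r_0=1 .
$$
Here $r_m$ is a polynomial over $\bQ$ in the coefficients of $f$ and $V$, the coordinates of $z_i$, and the inverse of the Hessian determinant at $z_i$.

Suppose that the statement fails. Among all counterexamples, with $f$ allowed to vary, take one with $r$ minimal. Then $r\ge2$. We can assume that $i=1$ and that $V_k(z_1)=0$ for all $k$. There are non-zero constants $\alpha_k$ with
\begin{equation}\label{eqRel}
\sum_{k=1}^r\alpha_k\,r_m(f,V_k,z_1)=0\quad\text{ for all }m.
\end{equation}
For each pair $k\ne l$, fix an index $i(k,l)$ such that $V_k$ and $V_l$ differ at $z_{i(k,l)}$.

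Regard the coefficients of $f$ and of the $V_k$, the points $z_i$, and the $\alpha_k$ as unknowns. They satisfy the equations $df(z_i)=0$, $V_k(z_1)=0$, and (\ref{eqRel}). They also satisfy finitely many inequations, which say that:
\begin{itemize}
\item the discriminant of $f_d$ and the Hessian determinants are non-zero;
\item the values $f(z_i)$ are distinct;
\item $\alpha_k\ne0$ and $V_k(z_{i(k,l)})\ne V_l(z_{i(k,l)})$.
\end{itemize}
This defines a non-empty locally closed algebraic set over $\bQ$. By the Nullstellensatz it has a point over $\overline\bQ$, which is again a counterexample with $r$ terms. So we can assume that all the data are algebraic.

Equation (\ref{eqRel}) says that $S_1(\sum\alpha_ke^{-V_k})=0$. Apply Lemma \ref{lemProp} with $j=i(1,2)$:
$$
\sum_{k=1}^r\alpha_k\,r_m(f,V_k,z_j)\,e^{-V_k(z_j)}=0\quad\text{ for all }m.
$$
By the Lindemann--Weierstrass theorem, exponentials of distinct algebraic numbers are linearly independent over $\overline\bQ$. Hence, for every $m$, the partial sum over the $k$ with $V_k(z_j)=V_1(z_j)$ vanishes. This set of indices contains $1$ but not $2$. We have found a relation among fewer than $r$ of the series $S_j(e^{-V_k})$, a contradiction.
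\end{proof}

By a {\it Gaussian potential} we mean a real polynomial of degree two whose quadratic part is positive definite.

\begin{lem}\label{lemGaussInd}
Let $f$ be real, and let $V_1,\ldots,V_r$ be Gaussian potentials, no two of which differ by a constant. Assume that $d\ge4$, or that $r\le2$. Then, for each $i$, the series $S_i(e^{-V_k})$ are linearly independent over $\bC$.
\end{lem}
\begin{proof}
If $d\ge4$, a polynomial of degree at most two which is constant on the critical set is constant, by Lemma \ref{lemJac}. So Proposition \ref{propInd} applies. The case $r=1$ is clear from (S1).

Let $d=3$ and $r=2$, and suppose that the two series are dependent. Subtract complex constants so that $V_1(z_i)=V_2(z_i)=0$. Then the two series are equal. By Proposition \ref{propInd}, $U=V_1-V_2$ vanishes on the critical set. By Lemma \ref{lemJac}, $U=\xi f$ for some $\xi\in\bC^n$. The quadratic part $\xi f_d$ of $U$ is real, so $\xi$ is real.

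Put $E(u)=(e^u-1)/u$ and $\psi=e^{-V_1}E(U)$. Then $e^{-V_2}-e^{-V_1}=\psi\cdot\xi f$. By Lemma \ref{lemProp} and (S2), $S_j(\xi\psi)=0$ for all $j$. Since $E(0)=1$ and $E'(0)=1/2$, this gives
$$
0=(\xi\psi)(z_j)=-\tfrac12e^{-V_1(z_j)}\,\xi(V_1+V_2)(z_j)\quad\text{ for all }j.
$$
The critical points lie in no hyperplane, so the affine function $\xi(V_1+V_2)$ is zero. Positive definiteness forces $\xi=0$. Hence $U=0$, a contradiction.
\end{proof}

\section{Differential modules}

In this section we prove Theorems \ref{thmGauss} and \ref{thmMix} and Corollary \ref{corFin}. The generating series of the moments is a formal solution at $\tau=0$ of a system of differential equations. The Laplace series are formal solutions of the same system at $\tau=\infty$.

\subsection{The twisted Gauss--Manin system.}
Let $g$ be any real polynomial of degree $d$, and let $V$ be a Gaussian potential. Define
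$$
G(g,V)=\bC(\tau)[x]\Big/\sum_{k=1}^n(\pa_k-\pa_kV-\tau\pa_kg)\,\bC(\tau)[x].
$$
The operator $\pa_\tau-g$ makes this a differential module over $\bC(\tau)$. By integration by parts, the formula
$$
m_{g,V}(Q)=\sum_{p\ge0}\frac{(-\tau)^p}{p!}\int_{\bR^n}Q\,g^pe^{-V}dx\qquad(Q\in\bC[x])
$$
extends to a morphism of differential modules $m_{g,V}:G(g,V)\to\bC((\tau))$. Note that $m_{g,V}(1)\ne0$.

We will use two known results.

\begin{thm}\label{thmKnown}
Let $F\in\bC[x_1,\ldots,x_n]$ have degree $d$, and let $b$ be the rank of $\widetilde H^{n-1}$ of its general fiber.

(a) {\rm(Dimca--Saito \cite{DS})} The space $\bC[x]/\sum_k(\pa_k-\pa_kF)\bC[x]$ has dimension $b$.

(b) {\rm(Siersma--Tib\u ar \cite{ST})} We have $b\le(d-1)^n$, with equality if and only if $F_d$ is nonsingular.
\end{thm}

Both statements are elementary for $n=1$.

\begin{lem}\label{lemDim}
(a) $\dim G(g,V)\le\mu$, with equality if and only if $g_d$ is nonsingular.

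(b) Assume that $g_d$ is nonsingular, and take the monomials $e_a$ of \ref{subsJac} for $g$. They form a basis of $G(g,V)$. We have $ge_a=\sum_bM_{ab}(\theta)e_b$ in $G(g,V)$, with $M_{ab}\in\bC[\theta]$. The eigenvalues of $M(0)$ are the critical values of $g$.
\end{lem}
\begin{proof}
(a) The module is defined over $\Bbbk(\tau)$, where $\Bbbk$ is the field generated by the coefficients of $g$ and $V$. Embed $\Bbbk(\tau)$ in $\bC$ by sending $\tau$ to a number $\tau_0$ transcendental over $\Bbbk$. Field extensions preserve dimension. Now apply Theorem \ref{thmKnown} to $F=V+\tau_0g$.

(b) By \ref{subsJac}, any $Q\in\bC[x]$ can be written as $\sum c_ae_a+\sum Q_k\pa_kg$ with $\deg Q_k\le\deg Q-d+1$. In $G(g,V)$ we have
$$
Q_k\pa_kg=\theta(\pa_kQ_k-Q_k\pa_kV),
$$
and the right side has degree less than $\deg Q$. By induction, $Q$ is a $\bC[\theta]$-linear combination of the $e_a$ which reduces to $\sum c_ae_a$ at $\theta=0$. By (a), the $e_a$ are a basis. The matrix $M(0)$ represents multiplication by $g$ on $\bC[x]/J_g$, which gives the last claim.
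\end{proof}

\subsection{Formal decomposition.}\label{subsFormal}
Let $\mathcal K=\bC((\theta^{1/2}))$. The rank one differential modules $\mathcal Ke^{-\lam\tau}$ are pairwise non-isomorphic, and their endomorphisms are the constants.

Let $f$ be real and generic. By (S2) and (S3), the formula
$$
u_i(Q)=e^{-\lam_i\tau}\theta^{n/2}S_i(Qe^{-V})\qquad(Q\in\bC[x])
$$
defines a morphism $u_i:G(f,V)\to\mathcal Ke^{-\lam_i\tau}$. The matrix $(e_a(z_i))$ is invertible by Lemma \ref{lemJac}. So, by (S1) and Lemma \ref{lemDim}, the $u_i$ give an isomorphism
$$
G(f,V)\otimes_{\bC(\tau)}\mathcal K\cong\bigoplus_{i=1}^\mu\mathcal Ke^{-\lam_i\tau}.
$$
Thus a finite direct sum of such modules, for various generic $f$ and various $V$, becomes semisimple over $\mathcal K$. We obtain:

\smallskip
$(*)$ {\it A proper submodule of such a direct sum is killed by a non-trivial $\bC$-linear combination of maps $u_i$ that all belong to the same critical value.}

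\begin{lem}\label{lemSimple}
If $f$ is generic, then $G(f,V)$ is a simple differential module.
\end{lem}
\begin{proof}
By $(*)$, a proper submodule is killed by some $u_i$. Let $Q$ be one of its elements. After multiplying by a non-zero rational function, we can assume that $Q=\sum_l\theta^lQ_l$ with $Q_l\in\bC[x]$ and $l\ge0$.

Every entire function is of the form $\pa_1\psi$ with $\psi$ entire. By (S2), $\theta S_j(\pa_1\psi)=S_j(\psi\,\pa_1f)$ for all $j$. Repeating this, we find one entire function $\rho$ such that
$$
S_j(\rho)=\sum_l\theta^lS_j(Q_le^{-V})\quad\text{ for all }j.
$$
We know that $S_i(\rho)=0$. By Lemma \ref{lemProp}, $u_j(Q)=0$ for all $j$. Hence $Q=0$ in $G(f,V)$.
\end{proof}

\begin{lem}\label{lemTransfer}
Let $f^{(1)},\ldots,f^{(r)}$ be real generic polynomials of degree $d$, and let $V_1,\ldots,V_r$ be Gaussian potentials. Suppose that the series $m_{f^{(k)},V_k}(1)$ are linearly dependent over $\bC$. Then there is a $\lam\in\bC$ with the following property. As $k$ runs over the indices for which $\lam$ is a critical value of $f^{(k)}$, the Laplace series of $e^{-V_k}$ at the corresponding critical points are linearly dependent over $\bC$.
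\end{lem}
\begin{proof}
The relation gives a non-zero morphism $\bigoplus_kG(f^{(k)},V_k)\to\bC((\tau))$ which kills $(1,\ldots,1)$. So this element generates a proper submodule. Apply $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMix}.}
Write the densities of $X$ and $X'$ as $\sum_ke^{-V_k}$ and $\sum_le^{-V'_l}$. We can assume that, within each sum, no two potentials differ by a constant. The hypothesis says that
\begin{equation}\label{eqMom}
\sum_km_{f,V_k}(1)=\sum_lm_{g,V'_l}(1).
\end{equation}

We first show that $\deg g=d$. A non-zero polynomial $h$ of degree $e$ satisfies $|h|\le C(1+|x|)^e$ everywhere, and $|h|\ge c|x|^e$ on an open cone minus a ball. Hence, for any Gaussian mixture, $(\bE h^p)^{1/p}$ lies between two positive multiples of $p^{e/2}$ for large even $p$. So the moments determine the degree.

Next we show that $g$ is generic. Let $\mathcal N\subset\bC((\tau))$ be the differential module generated by the non-zero series (\ref{eqMom}). It is a subquotient of both $\bigoplus_kG(f,V_k)$ and $\bigoplus_lG(g,V'_l)$. By Lemma \ref{lemSimple} and the Jordan--H\"older theorem, some $G(f,V_k)$ is a subquotient of some $G(g,V'_l)$. By Lemma \ref{lemDim} (a), $g_d$ is nonsingular and these two modules are isomorphic.

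For each $i$, we therefore have a non-zero morphism $G(g,V'_l)\to\mathcal Ke^{-\lam_i\tau}$. Its values on the basis of Lemma \ref{lemDim} (b) form a vector
$$
w=e^{-\lam_i\tau}\theta^\nu\big(w_0+O(\theta^{1/2})\big),\qquad w_0\ne0,
$$
with $\pa_\tau w=-M(\theta)w$. The leading terms give $M(0)w_0=\lam_iw_0$. Thus the $\mu$ distinct numbers $\lam_i$ are critical values of $g$, and $g$ is generic.

Now apply Lemma \ref{lemTransfer} to (\ref{eqMom}). By Lemma \ref{lemGaussInd}, the resulting relation cannot involve only $f$ or only $g$. So it has the form
$$
S_i\Big(\sum_k\alpha_ke^{-V_k}\Big)=S'_j\Big(\sum_l\beta_le^{-V'_l}\Big)\ne0,\qquad\lam_i=\lam'_j .
$$
By Proposition \ref{propRec}, $g=f\circ A$ for a real affine automorphism $A$.

Replacing $X'$ by $AX'$, we can assume that $g=f$. Write the difference of the two densities as $\sum_{k=1}^rc_ke^{-W_k}$, where no two of the Gaussian potentials $W_k$ differ by a constant. If $d=3$, then $r\le2$. We have $\sum c_km_{f,W_k}(1)=0$. By Lemmas \ref{lemTransfer} and \ref{lemGaussInd}, all $c_k$ are zero. $\Box$

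\subsection{Proof of Theorem \ref{thmGauss}.}
Apply Theorem \ref{thmMix} with $X=X'=Z$. An affine map that preserves the law of $Z$ is orthogonal. $\Box$

\subsection{Proof of Corollary \ref{corFin}.}
Each difference $\bE f(X)^p-\bE g(X')^p$ is a polynomial in the coefficients of $f$ and $g$ and in the weights, means, and covariances of the components. By Hilbert's basis theorem, finitely many of these differences generate the ideal generated by all of them. $\Box$

\section{Examples}

\begin{exa}\label{exaGen}
The polynomial $x^d-dx$ has $d-1$ distinct critical values. Hence $\sum_{k=1}^nc^k(x_k^d-dx_k)$ is generic for all large real $c$. For $d=3$ one can take $c=2$, since the numbers $\sum_k\pm2^{k+1}$ are distinct. By Theorem \ref{thmGauss}, every polynomial in $Z_1,\ldots,Z_n$ with the same moments as
$$
\sum_{k=1}^n2^k(Z_k^3-3Z_k)
$$
is obtained from this one by an orthogonal substitution.
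\end{exa}

\begin{exa}\label{exaSame}
Theorem \ref{thmGauss} fails without an assumption on $f$. In polar coordinates,
$$
x_1^3-3x_1x_2^2=r^3\cos3\phi,\qquad x_1(x_1^2+x_2^2)=r^3\cos\phi .
$$
These two polynomials have the same law under the standard Gaussian measure. They are not orthogonally equivalent, since only the first is harmonic. Both satisfy (i), but they fail (ii), as every homogeneous polynomial does.
\end{exa}

\begin{exa}
Theorem \ref{thmNoise} fails without the noise. A real polynomial of odd degree maps $\bR^n$ onto $\bR$ and has a measurable right inverse. So every law on $\bR$ is the law of $f(Y)$ for some $Y$, whichever such $f$ is chosen.
\end{exa}

\end{document}
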